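\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\iprod}{\mathbin{\lrcorner}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
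\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The fibres of Cayley fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the compact fibres of a Cayley fibration need not be K3 surfaces or tori, and we classify the unobstructed ones. A closed oriented $4$-manifold is an unobstructed fibre of a Cayley fibration of some, possibly incomplete, manifold with holonomy $\Spin(7)$ if and only if it is spin, $2\chi+3\sigma=0$ and $\sigma<0$. In particular, every finitely presented group is the fundamental group of a fibre. New fibres also occur in compact manifolds. We fibre a compact manifold with holonomy $\SU(4)$ over $S^4$ by Cayley submanifolds of arbitrarily large Euler characteristic. We then construct compact manifolds with holonomy $\Spin(7)$ which, outside an arbitrarily small fraction of their volume, are fibred by Cayley submanifolds diffeomorphic to the elliptic surface $E(14)$.
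\end{abstract}

\maketitle

\section{Introduction}

Cayley submanifolds were introduced by Harvey and Lawson in 1982 \cite{HL}, some years before Bryant and Salamon found the first complete metrics with holonomy $\Spin(7)$ \cite{BS}. Fibrations by them came to attention through the SYZ conjecture \cite{SYZ} and its analogues in exceptional holonomy \cite{Ach}, and later through Donaldson's programme on adiabatic limits \cite{Don}. Trinca \cite{Tri} described explicit Cayley fibrations of the Bryant--Salamon manifolds, whose generic fibres are non-compact. Englebert \cite{Eng3} constructed K3 fibrations on products of a circle with a compact $\mathrm{G}_2$ manifold. Lin, Majewski and Rzemieniecki \cite{LMR} proved that singular fibres are unavoidable on a compact manifold with holonomy $\Spin(7)$.

Any theory of these fibrations has to say what the smooth compact fibres are. In the neighbouring geometries there is very little choice. Special Lagrangian fibres are tori, by the Arnold--Liouville theorem. The fibres of a holomorphic map from a Calabi--Yau $4$-fold to a surface are K3 surfaces or tori, by adjunction. Coassociative fibres carry a hypersymplectic triple \cite{Don}, so they too are K3 surfaces or tori according to a conjecture of Donaldson, a proof of which was recently announced \cite{OAI}. As far as we know, K3 surfaces and tori are also the only generic compact fibres in the Cayley fibrations constructed so far, see \cite[\S5.3]{Don}, \cite[\S2.3]{Wal} and \cite{Eng3}. However, the only known restrictions on a Cayley fibre $N$ are that it is spin and that $2\chi(N)+3\sigma(N)=0$, where $\chi$ is the Euler characteristic and $\sigma$ is the signature. The gap matters in practice: the main difficulty in \cite{LMR} is to deal with hypothetical fibres homeomorphic to the elliptic surface $E(4)$.

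We prove that Cayley fibrations are far more flexible than their relatives. There are two ideas. First, the fibres of a map can be complex submanifolds even though the map is not holomorphic, as in the twistor fibration $\CP^3\to S^4$ \cite{AHS}. Adjunction then no longer makes their canonical bundle trivial. Second, the infinitesimal condition for a Cayley submanifold to be a fibre reduces to four equations on a frame of its normal bundle. These can be solved by adding rapid oscillations, in the spirit of Nash \cite{Nash}.

\subsection*{Summary of results and organization of the paper}
Section \ref{s:prelim} fixes our conventions and recalls McLean's deformation theory. There we also show that smooth fibrations with unobstructed fibres persist when the $\Spin(7)$-structure is perturbed.

In Section \ref{s:twistor}, we compose an elliptic fibration over $\CP^3$ with the twistor fibration. We obtain a Cayley fibration over $S^4$ of a compact manifold with holonomy $\SU(4)$. Its fibres are pairwise disjoint, and the regular ones are unobstructed copies of $E(4)$. The same manifold has Cayley fibrations whose regular fibres have Euler characteristic $48m^2$, for every $m\geq1$ (Theorem \ref{t:twistor}).

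Section \ref{s:joyce} deals with compact manifolds of holonomy exactly $\Spin(7)$. We apply Joyce's construction \cite{Joy} to a Calabi--Yau orbifold built for the purpose. On the resulting $8$-manifold there are metrics for which an arbitrarily large fraction of the volume is fibred by Cayley submanifolds diffeomorphic to $E(14)$. For every $k\geq1$, there are also metrics for which an open set is fibred by $E(8k+6)$ (Theorem \ref{t:joyce}). We do not prove that these fibrations extend to the whole manifold.

In Section \ref{s:class}, we classify the unobstructed fibres. A closed connected oriented $4$-manifold $N$ occurs if and only if
\[
w_2(N)=0,\qquad 2\chi(N)+3\sigma(N)=0,\qquad \sigma(N)<0.
\]
The ambient manifold, which is not required to be complete, can be taken with holonomy $\Spin(7)$, and the metric on $N$ can be any real-analytic one (Theorem \ref{t:class}). The closest earlier results are the embedding theorems of Bryant \cite{Bry00} and Robles--Salur \cite{RS}, which realize a single manifold as a calibrated submanifold. The classification of obstructed fibres with $\sigma\geq0$ remains open.

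The toric computations needed in Section \ref{s:joyce} are in Appendix \ref{a:toric}.

\section{Preliminaries}\label{s:prelim}

\subsection{Spin(7) manifolds}
Our local model is $\C^4$ with the $4$-form $\Phi_0=\frac12\omega^2+\Re\Omega$, where $\omega$ and $\Omega$ are the standard K\"ahler form and holomorphic volume form. A $\Spin(7)$-structure is a $4$-form $\Phi$ which is pointwise equivalent to $\Phi_0$. It induces a metric. If $d\Phi=0$, then $\Phi$ is parallel and the metric is Ricci-flat; we call $\Phi$ torsion-free and speak of a $\Spin(7)$ manifold. An oriented $4$-dimensional submanifold is Cayley if $\Phi$ restricts to its volume form. Thus, complex surfaces in a Calabi--Yau $4$-fold are Cayley with their complex orientation.

\begin{remark}
This is the convention of \cite{Joy,LMR}. The form used in \cite{Tri} is equivalent to $-\Phi_0$, which reverses the orientation of Cayley submanifolds and hence the sign of $\sigma$.
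\end{remark}

The stabilizer of a Cayley plane in $\Spin(7)$ is $\Sp(1)^3/\{\pm1\}$ \cite{HL}. It acts on the sum $\H\oplus\H$ of the plane and its orthogonal complement by
\begin{equation}\label{e:stab}
(p_+,p_-,p)\cdot(x,y)=(p_+x\bar p_-,\;p_+y\bar p).
\end{equation}
The factor $p_+$ is the one that rotates the self-dual $2$-forms. So the normal bundle $\nu$ of a Cayley submanifold $N$ satisfies $\Lambda^2_+\nu\cong\Lambda^2_+TN$.

\subsection{Cayley submanifolds and Cayley fibrations}

\begin{theorem}[McLean {\cite[\S6]{McL}}, see also {\cite[\S2.3]{Wal}}]\label{t:mclean}
Let $N$ be a closed Cayley submanifold of a $\Spin(7)$ manifold. The linearization of the Cayley condition is an elliptic operator $D_N$ on $\nu$, of index
\[
\tfrac12\big(\chi(N)+\sigma(N)\big)-[N]\cdot[N].
\]
If $N$ is spin, then $\nu$ is the positive spinor bundle twisted by a quaternionic line bundle, and $D_N$ is the twisted Dirac operator defined by the normal connection. If $D_N$ is surjective, the Cayley submanifolds near $N$ form a manifold with tangent space $\ker D_N$.
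\end{theorem}

We call $N$ \emph{unobstructed} if $D_N$ is surjective. This is an open condition. For a compact complex surface in a Calabi--Yau $4$-fold, $\ker D_N$ is the space $H^0(N,\nu)$ of holomorphic normal vector fields \cite{Moo}.

\begin{definition}
A \emph{Cayley fibration} of a $\Spin(7)$ manifold is a proper smooth surjection onto a $4$-manifold, each fibre of which is connected and is the support of an integral cycle calibrated by $\Phi$. It is a \emph{smooth} Cayley fibration if it is a submersion. A closed Cayley submanifold is a \emph{Cayley fibre} if it is a fibre of a smooth Cayley fibration of one of its neighbourhoods.
\end{definition}

Unlike in \cite[\S2.2]{Tri}, distinct fibres never meet. The first assertion of the next lemma is well known, see \cite[\S3]{LMR}.

\begin{lemma}\label{l:fibre}
Let $N$ be a closed connected Cayley submanifold.
\begin{enumerate}[\upshape(i)]
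\item If $N$ is a Cayley fibre, then it is spin and $2\chi(N)+3\sigma(N)=0$. If it is also unobstructed, then $\sigma(N)<0$.
\item If $N$ is unobstructed and $\ker D_N$ contains four pointwise independent sections, then $N$ is a Cayley fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bundle $\nu$ is trivial, hence so is $\Lambda^2_+TN$. The classes $w_2$ and $p_1$ of the latter are $w_2(N)$ and $2\chi+3\sigma$. The index of $D_N$ is therefore $-\sigma/4$. The nearby fibres give $\dim\ker D_N\geq4$, so surjectivity forces $\sigma<0$.

(ii) In the moduli space, take a small $4$-ball $B$ tangent to the span of the four sections. The evaluation map on $N\times B$ is injective on $N\times\{0\}$ and has invertible differential there. It is an open embedding once we shrink $B$.
\end{proof}

\subsection{Perturbations of the Spin(7)-structure}

\begin{lemma}\label{l:persist}
Let $\pi:(U,\Phi)\to B$ be a smooth Cayley fibration with unobstructed fibres, and let $B'\Subset B$ be open. Let $\Phi_t$ be torsion-free $\Spin(7)$-structures on $U$ which converge uniformly to $\Phi$ as $t\to0$. For small $t$, there are open embeddings $h_t:\pi^{-1}(B')\to U$ which take the fibres of $\pi$ to unobstructed Cayley submanifolds of $(U,\Phi_t)$, and such that $h_t^*\Phi_t\to\Phi$ uniformly.
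\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence of any sequence $t\to0$. Fix $B'\Subset B''\Subset B$, and let $g_t,g$ be the metrics.

We first reduce to smooth convergence. Since $g_t\to g$ uniformly, the $g_t$-balls of a fixed small radius centred in a compact set have almost Euclidean volume. The metrics are Ricci-flat, so their harmonic radius is bounded below there \cite[\S3]{And}, and all their derivatives are bounded in harmonic coordinates. Hence a subsequence converges smoothly on compact subsets in the sense of Cheeger and Gromov. The limit is $g$, because the distance functions converge. That is, there are embeddings $k_t:\pi^{-1}(B'')\to U$, converging uniformly to the inclusion, with $k_t^*g_t\to g$ smoothly. The forms $k_t^*\Phi_t$ are parallel and of fixed norm, so a subsequence converges smoothly as well. The maps $k_t$ are uniformly Lipschitz. Thus $k_t^*(\Phi_t-\Phi)\to0$ uniformly and $k_t^*\Phi\to\Phi$ as distributions, and the limit of $k_t^*\Phi_t$ is $\Phi$. We may therefore assume that $\Phi_t\to\Phi$ smoothly on $\pi^{-1}(B'')$.

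Let $v$ be a small $C^{1,\alpha}$ normal vector field along $N_b=\pi^{-1}(b)$. For $\Phi'$ near $\Phi$, the condition that $\exp(v)$ be Cayley for $\Phi'$ is an elliptic equation $\mathcal F(b,\Phi',v)=0$, depending smoothly on its arguments \cite{Ohs,Eng1}. We have $\mathcal F(b,\Phi,0)=0$ for all $b$, and the derivative in $v$ is $D_{N_b}$. These operators are surjective, so their kernels form a vector bundle over $B''$. We apply the implicit function theorem on the $L^2$-orthogonal complements of the kernels. It gives solutions $v_t(b)$ which tend to zero in $C^{1,\alpha}$, together with their first derivatives in $b$, locally uniformly in $b$. They are smooth by elliptic regularity. The maps $h_t=\exp(v_t)$ converge to the inclusion in $C^1$ near $\pi^{-1}(\overline{B'})$, so they have the required properties.
\end{proof}

\section{The Cayley fibrations induced by the twistor fibration}\label{s:twistor}

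\subsection{The elliptic surfaces}
Relatively minimal elliptic surfaces over $\CP^1$ with no multiple fibres and with $\chi(\cO)=n\geq1$ are all diffeomorphic \cite[Chapters 3 and 8]{GS}. The underlying manifold $E(n)$ is simply connected, with $\chi=12n$ and $\sigma=-8n$. The K3 surface is $E(2)$.

\begin{proposition}\label{p:elliptic}
Let $X$ be a Calabi--Yau $4$-fold, not necessarily compact. Let $q:X\to Z$ be a proper holomorphic map onto a complex $3$-fold, whose fibres are connected curves. Suppose that $q$ is transverse to a smooth rational curve $C\subset Z$ with normal bundle $\cO(a)^{\oplus2}$, where $a\geq1$. Then $N=q^{-1}(C)$ is an unobstructed Cayley fibre diffeomorphic to $E(2a+2)$.
\end{proposition}

\begin{proof}
We have $\nu=q^*\cO(a)^{\oplus2}$, and $K_N=q^*\cO(2a)$ by adjunction. So $N\to C$ is a relatively minimal elliptic surface. By Kodaira's canonical bundle formula, $K_N$ would be non-trivial on $F$ if $mF$ were a multiple fibre. Hence there are none, and the same formula gives $\chi(\cO_N)=2a+2$.

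Since $[N]\cdot[N]=c_2(\nu)=0$, the index of $D_N$ is $4(a+1)$. Its kernel is $H^0(N,\nu)=H^0(\CP^1,\cO(a))^{\oplus2}$, which also has real dimension $4(a+1)$. Thus $N$ is unobstructed.

Choose sections $s_1,s_2$ of $\cO(a)$ with no common zero. The sections
\[
(\alpha s_1+\beta s_2,\;-\bar\beta s_1+\bar\alpha s_2),\qquad(\alpha,\beta)\in\C^2,
\]
form a real $4$-dimensional subspace of $\ker D_N$. Their squared norm is $(|\alpha|^2+|\beta|^2)(|s_1|^2+|s_2|^2)$, so the non-zero ones vanish nowhere. Lemma \ref{l:fibre} applies.
\end{proof}

\subsection{The choice of Calabi--Yau 4-fold}
The antilinear map
\[
J(z_0,z_1,z_2,z_3)=(-\bar z_1,\bar z_0,-\bar z_3,\bar z_2)
\]
satisfies $J^2=-1$ and induces a free involution of $\CP^3$. The twistor fibration $\tw:\CP^3\to\mathbb{HP}^1=S^4$ is the submersion whose fibres are the $J$-invariant projective lines. These have normal bundle $\cO(1)^{\oplus2}$.

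Let $X\subset\CP^3\times\CP^2$ be a general hypersurface of bidegree $(4,3)$. It is smooth with trivial canonical bundle. By the Lefschetz theorem, it is simply connected with $h^{2,0}=0$, so its Ricci-flat K\"ahler metrics have holonomy $\SU(4)$. Its equation is a ternary cubic whose coefficients are ten quartics on $\CP^3$ with no common zero. Hence every fibre of the projection $q:X\to\CP^3$ is a plane cubic.

Let $\tau$ be the product of $J$ with complex conjugation on $\CP^2$. It acts as an antilinear involution on the polynomials of bidegree $(4,3)$. The invariant polynomials are Zariski dense, so we can and do take $X$ to be $\tau$-invariant. We choose a K\"ahler class with $\tau^*[\omega]=-[\omega]$, and the phase of $\Omega$ such that $\tau^*\Omega=\bar\Omega$. By uniqueness of the Ricci-flat metric, the free involution $\tau$ preserves $\Phi=\frac12\omega^2+\Re\Omega$.

\subsection*{The main theorem}
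For $m\geq1$, let $f_m:\CP^3\to\CP^3$ raise each coordinate to the $m$-th power.

\begin{theorem}[Global fibrations]\label{t:twistor}
Let $(X,\Phi)$ be the compact manifold with holonomy $\SU(4)$ described above.
\begin{enumerate}[\upshape(i)]
\item The map $\tw\circ q:X\to S^4$ is a Cayley fibration. Its regular fibres are unobstructed and diffeomorphic to $E(4)$.
\item For every $m\geq1$, the map $\tw\circ f_m\circ q:X\to S^4$ is a Cayley fibration whose regular fibres have Euler characteristic $48m^2$.
\item The quotient $X/\tau$, which has holonomy $\SU(4)\rtimes\Z_2$, has a Cayley fibration over $S^4$. Its regular fibres are unobstructed, with $\chi=24$, $\sigma=-16$ and fundamental group $\Z_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The preimage of a line under the finite map $f_m$ is a connected complete intersection curve $C$ of degree $m^2$. So every fibre of $\tw\circ f_m\circ q$ is a connected complex subvariety $q^{-1}(C)$ of pure dimension two, and it is calibrated by $\Phi$. A point of $S^4$ is a regular value exactly when $f_m\circ q$ is transverse to the corresponding line. In that case, $C$ is smooth and $q$ is transverse to $C$.

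For $m=1$, Proposition \ref{p:elliptic} gives (i). In general, $N=q^{-1}(C)$ is a hypersurface of bidegree $(4,3)$ in $C\times\CP^2$, so $K_N=q^*(K_C\otimes\cO_{\CP^3}(4))$. Hence $K_N^2=0$ and $\chi(\cO_N)=4m^2$, and Noether's formula gives (ii). Finally, $\tau$ acts freely on each fibre in (i). An element of the cokernel on a quotient fibre would lift to one on $E(4)$. This proves (iii).
\end{proof}

\begin{remark}
These fibrations have infinite-dimensional families of deformations with $\Phi$ fixed. Indeed, any $C^1$-small perturbation of the sphere of twistor lines inside the Grassmannian still parametrizes a fibration of $\CP^3$ by lines.
\end{remark}

\begin{remark}\label{r:assoc}
Every projective Calabi--Yau $3$-fold $W$ has a finite map to $\CP^3$, of degree $d$ say. Composing with $\tw$ fibres $W$ over $S^4$ by holomorphic curves, the regular ones having genus $d+1$. So $S^1\times W$ always has an associative fibration, and $T^2\times W$ has a Cayley fibration with regular fibre $T^2\times\Sigma_{d+1}$.
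\end{remark}

\section{The Cayley fibrations in compact manifolds with holonomy Spin(7)}\label{s:joyce}

\subsection{Joyce's construction}

\begin{theorem}[Joyce {\cite[\S5]{Joy}}]\label{t:joyceexist}
Let $Y$ be a compact K\"ahler $4$-orbifold with $c_1(Y)=0$ and $h^{2,0}(Y)=0$, and let $\tau$ be an antiholomorphic involution of $Y$. Suppose that the singular set is non-empty, consists of points modelled on $\C^4/\langle i\rangle$, coincides with the fixed set of $\tau$, and has simply connected complement. Then a Calabi--Yau structure on $Y$ induces a torsion-free $\Spin(7)$-structure $\Phi$ on $Y/\tau$, and $Y/\tau$ has a compact simply connected resolution $M$ carrying torsion-free structures $\Phi_t$, $0<t<t_0$, with holonomy $\Spin(7)$.

As $t\to0$, the forms $\Phi_t$ converge to $\Phi$ uniformly on compact subsets of the smooth part of $Y/\tau$, and $\vol(M,\Phi_t)\to\vol(Y/\tau,\Phi)$.
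\end{theorem}

The last sentence is read off from the construction. One glues ALE spaces, scaled by $t$, into balls which shrink to the singular points. One then removes the torsion by a correction which tends to zero in $C^0$.

We need an orbifold $Y$ containing surfaces as in Proposition \ref{p:elliptic} which avoid the singular points.

\subsection{The choice of orbifold}
Let $S=\CP^1\times\CP^1$, and let $Z$ be the total space of the line bundle $L=\cO(1,3)$ over $S$. The following is proved in Appendix \ref{a:toric}.

\begin{proposition}\label{p:toric}
There is a projective toric $4$-fold $T$, with an antiholomorphic involution $\tau$, which has the following properties.
\begin{enumerate}[\upshape(i)]
\item $T$ has one singular point $p$. It is modelled on $\C^4/\langle i\rangle$ and is the only fixed point of $\tau$.
\item $K_T^{-1}$ is a globally generated line bundle.
\item There is a curve $\Gamma\cong\CP^1$ through $p$ with $K_T\cdot\Gamma=0$. Near $p$, it is the image of a coordinate axis of $\C^4$.
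\item A $\tau$-invariant Zariski open set $T^\circ\subset T\setminus\{p\}$ is a $\CP^1$-bundle over $Z$. The involution descends to $Z$, where it is antilinear on the fibres of $L$ and covers a free involution of $S$.
\end{enumerate}
\end{proposition}

The involution $\tau$ lifts naturally to an antilinear involution of $K_T^{-1}$. The invariant sections of $K_T^{-2}$ are Zariski dense. By Bertini's theorem, we can choose one, $f$, whose divisor is smooth and avoids $p$. Replacing $f$ by $-f$ if necessary, we may assume that the square roots of $f(p)$ are fixed by $\tau$. We set
\[
Y=\{y\in K_T^{-1}:y^2=f\}.
\]

\begin{proposition}\label{p:Y}
The pair $(Y,\tau)$ satisfies the hypotheses of Theorem \ref{t:joyceexist}.
\end{proposition}

\begin{proof}
The double cover $Y$ is a projective orbifold, hence K\"ahler, and $K_Y$ is trivial by the Hurwitz formula. Its singular points are the two points $p_1,p_2$ over $p$, and these are exactly the fixed points of $\tau$. Moreover,
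\[
H^l(Y,\cO_Y)=H^l(T,\cO_T)\oplus H^l(T,K_T)
\]
has dimension one for $l=0,4$ and vanishes otherwise. So $Y$ is connected and $h^{2,0}(Y)=0$.

It remains to consider the fundamental group. Blowing up $p_1$ and $p_2$ gives a crepant resolution $\widetilde Y$ with $\chi(\cO_{\widetilde Y})=2$, whose exceptional divisors are copies of $\CP^3$. Since $\chi(\cO_{\widetilde Y})\neq0$, the Beauville--Bogomolov decomposition \cite{Bea} has no torus factor. The universal cover of $\widetilde Y$ is therefore a strict Calabi--Yau $4$-fold, an irreducible hyperk\"ahler $4$-fold, or a product of two K3 surfaces. These have $\chi(\cO)=2,3,4$ respectively, and this number equals $2|\pi_1(\widetilde Y)|$. A product of surfaces contains no $\CP^3$, so $\widetilde Y$ is simply connected.

Hence $\pi_1(Y\setminus\{p_1,p_2\})$ is normally generated by the fundamental groups of the two links $S^7/\langle i\rangle$. The section $f$ has degree zero on $\Gamma$ and is non-zero at $p$, so it has no zeros on $\Gamma$. Thus $\Gamma$ lifts to two disjoint spheres $\Gamma_l\ni p_l$, $l=1,2$. The circle in which $\Gamma_l$ meets the link of $p_l$ generates the fundamental group of that link, and it bounds a disc in $\Gamma_l\setminus\{p_l\}$.
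\end{proof}

Let $Y^\circ\subset Y$ be the preimage of $T^\circ$, and let $q:Y^\circ\to Z$ be the projection. It is proper and $\tau$-equivariant. Each fibre is a connected curve, given by $y^2=(\text{a binary quartic})$. So Proposition \ref{p:elliptic} applies to $q$.

\subsection{The Cayley fibration of the orbifold}

\begin{proposition}\label{p:E14}
An open subset of full measure of the smooth part of $Y/\tau$ has a smooth Cayley fibration, whose fibres are unobstructed and diffeomorphic to $E(14)$.
\end{proposition}

\begin{proof}
Choose $\tau$-invariant sections $s_1,s_2,s_3$ of $L$ with no common zero, and let $\zeta$ be the tautological section of the pull-back of $L$ to $Z$. Put $o=[1:0:0:0]$. The map
\[
G=[\zeta:s_1:s_2:s_3]:Z\to\CP^3\setminus\{o\}
\]
is finite and surjective. Indeed, the target is the total space of $\cO(1)$ over $\CP^2$, and $G$ is a fibrewise isomorphism covering the finite map $[s_1:s_2:s_3]:S\to\CP^2$. We have $G\circ\tau=\kappa\circ G$, where $\kappa$ is complex conjugation on $\CP^3$. Since $\kappa$ commutes with $J$, it descends to $S^4$. There it fixes $\tw(o)$ and moves $\tw[1:0:i:0]$. Being real-analytic, it has a fixed set of measure zero.

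Let $\pi=\tw\circ G\circ q:Y^\circ\to S^4$, and let $B$ be the set of regular values of $\pi$ which are not fixed by $\kappa$. The map $\pi$ is proper over $S^4\setminus\{\tw(o)\}$, so $B$ is open. It has full measure by Sard's theorem. As $\pi$ is a submersion outside a proper complex subvariety, $\pi^{-1}(B)$ has full measure in $Y$.

Let $\ell$ be the twistor line over a point of $B$. Then $G$ is transverse to $\ell$, and $q$ is transverse to $C=G^{-1}(\ell)$. Since $\ell$ misses $o$, it is a graph over a line in $\CP^2$. So $C$ is a graph over a smooth curve of bidegree $(1,3)$ in $S$, and hence it is a smooth rational curve. Its normal bundle is $G^*\cO(1)^{\oplus2}=\cO(6)^{\oplus2}$, because $L\cdot L=6$. By Proposition \ref{p:elliptic}, $q^{-1}(C)$ is unobstructed and diffeomorphic to $E(14)$. Since $\kappa$ acts freely on $B$, the required fibration is $\pi^{-1}(B)/\tau\to B/\kappa$.
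\end{proof}

\begin{proposition}\label{p:E8k}
For every $k\geq1$, the smooth part of $Y/\tau$ contains an unobstructed Cayley fibre diffeomorphic to $E(8k+6)$.
\end{proposition}

\begin{proof}
Take two self-maps of $\CP^1$, of degrees $k+2$ and $k$, with no common critical point. They define an immersion $u_0:\CP^1\to S$. Its normal bundle has degree $2(k+2)+2k-2=4k+2$, and $u_0^*L$ has degree $(k+2)+3k=4k+2$. Regarded as a map to the zero section of $Z$, it has normal bundle $\cO(4k+2)^{\oplus2}$, and
\[
u_0^*TZ=\cO(2k+4)\oplus\cO(2k)\oplus\cO(4k+2).
\]
In particular, $H^1(u_0^*TZ\otimes\cO(-2))=0$. So the holomorphic maps $u:\CP^1\to Z$ near $u_0$ form a manifold, on which evaluation at any two distinct points is a submersion to $Z\times Z$. These maps are immersions with the same normal bundle as $u_0$, since that bundle is rigid.

The diagonal and the graph of $\tau$ have real codimension $6$ in $Z\times Z$, while pairs of points of $\CP^1$ depend on $4$ real parameters. By parametric transversality, a generic $u$ is therefore transverse to $q$ and satisfies $u(x)\neq u(x')$ and $u(x)\neq\tau u(x')$ for all $x\neq x'$. Also $u(x)\neq\tau u(x)$, because $\tau$ acts freely on $Z$. The image $C$ of $u$ is thus embedded and disjoint from $\tau C$. By Proposition \ref{p:elliptic}, $q^{-1}(C)$ is an unobstructed Cayley fibre diffeomorphic to $E(8k+6)$. A neighbourhood of it embeds in $Y/\tau$.
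\end{proof}

\subsection*{The main theorem}

\begin{theorem}[Compact manifolds with full holonomy]\label{t:joyce}
There are a compact $8$-manifold $M$ and torsion-free $\Spin(7)$-structures $\Phi_t$ on $M$, $0<t<t_0$, with holonomy exactly $\Spin(7)$, such that the following hold.
\begin{enumerate}[\upshape(i)]
\item Let $\epsilon>0$. For all sufficiently small $t$, an open subset of $(M,\Phi_t)$ of volume at least $(1-\epsilon)\vol(M,\Phi_t)$ has a smooth Cayley fibration, whose fibres are unobstructed and diffeomorphic to $E(14)$.
\item Let $k\geq1$. For all sufficiently small $t$, the manifold $(M,\Phi_t)$ contains an unobstructed Cayley fibre diffeomorphic to $E(8k+6)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(M,\Phi_t)$ be given by Theorem \ref{t:joyceexist} and Proposition \ref{p:Y}. In the base of the fibration of Proposition \ref{p:E14}, choose relatively compact open sets $B'\Subset B''$ such that the preimage of $B'$ has volume greater than $(1-\epsilon/2)\vol(Y/\tau)$. Over $B''$, the forms $\Phi_t$ converge uniformly to $\Phi$. Lemma \ref{l:persist} and the convergence of the total volumes give (i). For (ii), apply the same lemma to a small fibred neighbourhood of the submanifold in Proposition \ref{p:E8k}.
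\end{proof}

\begin{remark}
By Lemma \ref{l:persist} again, such fibrations exist for open sets of holonomy $\Spin(7)$ structures on $M$.
\end{remark}

\section{The classification of unobstructed Cayley fibres}\label{s:class}

Until we state the main theorem, $(N,g)$ is a closed connected real-analytic Riemannian spin $4$-manifold with $2\chi+3\sigma=0$ and $\sigma<0$. We first find a suitable normal connection for $N$, and then build a $\Spin(7)$ manifold around it.

\subsection{The choice of normal bundle}
Let $S_\pm$ be the spinor bundles, associated with left multiplication by $p_\pm$ on $\H$ in the notation of \eqref{e:stab}. They are right $\H$-modules of rank one. Clifford multiplication, $\gamma(x)s=\bar xs$, is an isomorphism
\begin{equation}\label{e:clifford}
\gamma:T^*N\cong TN\longrightarrow\Hom_\H(S_+,S_-).
\end{equation}
The normal bundle will be $S_+$, twisted by a trivial quaternionic line bundle with a connection $A\in\Omega^1(N;\Im\H)$. The resulting connection and Dirac operator are
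\[
\nabla^As=\nabla s+sA,\qquad D_As=\sum_\mu\gamma(e_\mu)\nabla^A_{e_\mu}s,
\]
where $e_\mu$ is a local orthonormal frame of $TN$. The real index of $D_A$ is $-\sigma/4$, which is at least $4$ by Rokhlin's theorem.

The Euler number of $S_+$ is $\pm(2\chi+3\sigma)/4=0$. So $S_+$ has a smooth unit section, which identifies it with $N\times\H$. Let $L_x$ and $R_x$ denote left and right multiplication by $x\in\H$. Then $\nabla=d+L_\alpha$ for some $\alpha\in\Omega^1(N;\Im\H)$. We have
\[
\End_\R(\H)=L_\H\oplus L_\H R_i\oplus L_\H R_j\oplus L_\H R_k,
\]
and we write $\pr$ for the projection onto the first summand.

\subsection{The fibration condition}
By a \emph{frame} we now mean a smooth map $F:N\to\GL_\R(\H)$, that is, four pointwise independent sections of $S_+$. They need not be orthogonal. Given a frame, or any smooth map $F:N\to\End_\R(\H)$, we define an operator on functions $f:N\to\H$ by
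\[
P_Ff=\sum_\mu\gamma(e_\mu)F\,\partial_\mu f,
\]
where $\partial_\mu$ is the derivative along $e_\mu$. For a frame, we also put
\[
\rho(F)=\sum_\mu\gamma(e_\mu)\big(\pr(\partial_\mu F\,F^{-1})+L_{\alpha(e_\mu)}\big)\in\Gamma\big(\Hom_\H(S_+,S_-)\big).
\]

\begin{lemma}\label{l:reduce}
For every frame $F$, there is $A_F\in\Omega^1(N;\Im\H)$ such that
\[
D_{A_F}(Ff)=P_Ff+\rho(F)Ff\qquad\text{for all }f.
\]
\end{lemma}

\begin{proof}
The Leibniz rule gives
\[
D_0(Ff)=P_Ff+\sum_\mu\gamma(e_\mu)\big(\partial_\mu F\,F^{-1}+L_{\alpha(e_\mu)}\big)Ff.
\]
We decompose the bracket in $\End_\R(\H)$ and use \eqref{e:clifford}. The operator applied to $Ff$ in the second term becomes
\[
\rho(F)+\gamma(\xi_1)R_i+\gamma(\xi_2)R_j+\gamma(\xi_3)R_k
\]
for some real $1$-forms $\xi_1,\xi_2,\xi_3$. Take $A_F=-(\xi_1i+\xi_2j+\xi_3k)$.
\end{proof}

Constants lie in the kernel of $P_F$. So a frame consists of solutions of $D_{A_F}s=0$ as soon as it satisfies the four real equations $\rho(F)=0$. The next lemma solves these approximately, using a non-compact version of Nash's spirals.

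\begin{lemma}\label{l:spiral}
For every frame $F$ and every $\epsilon>0$, there is a frame $F'$ with
\[
\|F'-F\|_{C^0}+\|\rho(F')\|_{C^0}<\epsilon.
\]
\end{lemma}

\begin{proof}
The endomorphisms $Q_1=L_jR_i$ and $Q_2=L_kR_i$ satisfy
\[
Q_1^2=Q_2^2=1,\qquad Q_2Q_1=-Q_1Q_2=L_i.
\]
Hence $Q(\theta)=\cos\theta\,Q_1+\sin\theta\,Q_2$ satisfies $Q^2=1$ and $Q'Q=L_i$, while $\pr Q=\pr Q'=0$. For real functions $r$ and $\theta$, let
\[
u=\cosh r+\sinh r\,Q(\theta),\qquad\text{so that}\qquad u^{-1}=\cosh r-\sinh r\,Q(\theta).
\]
Then
\[
du\,u^{-1}=Q\,dr+\sinh r\cosh r\,Q'\,d\theta-\sinh^2r\,L_i\,d\theta,
\]
and so $\pr(du\,u^{-1})=-\sinh^2r\,L_i\,d\theta$.

Given smooth functions $w,h$ on $N$ and a large constant $\lambda$, take $\sinh r=\lambda^{-1/2}w$ and $\theta=\lambda h$. Then $u=1+O(\lambda^{-1/2})$. Since
\[
d(uF)(uF)^{-1}=du\,u^{-1}+u\,(dF\,F^{-1})\,u^{-1},
\]
we obtain, uniformly on $N$,
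\begin{equation}\label{e:step}
uF=F+O(\lambda^{-1/2}),\qquad\rho(uF)=\rho(F)-\gamma(w^2dh)L_i+O(\lambda^{-1/2}).
\end{equation}

By \eqref{e:clifford}, we can write $\rho(F)=\gamma(\xi)L_i$ for a real $1$-form $\xi$. Any $1$-form is a finite sum $\sum_{l=1}^nw_l^2dh_l$. To see this, embed $N$ in Euclidean space, write $\xi=\sum c_a\,dx_a$, and use $c_a\,dx_a=(c_a+c)\,dx_a+c\,d(-x_a)$ with a large constant $c$. Now apply \eqref{e:step} for $l=1,\dots,n$ in turn, each time to the frame produced by the previous step. At each step, choose $\lambda$ so large that both errors are less than $\epsilon/2n$.
\end{proof}

To correct an approximate solution we need a right inverse. The following argument is of a familiar kind, compare \cite{Ang}.

\begin{lemma}\label{l:onto}
There is a frame $F$ for which $P_F$ is surjective.
\end{lemma}

\begin{proof}
For every frame, $P_F\circ F^{-1}$ differs from $D_0$ by a term of order zero. So $P_F$ is elliptic of index at least $4$. Choose $F$ which minimizes $\dim\ker P_F$, and suppose that there is a non-zero $\psi\in\ker P_F^*$. Then $\dim\ker P_F\geq5$, so the kernel contains a non-constant function $f$.

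Consider the $\End_\R(\H)$-valued function
\[
G=\sum_\mu\big(\gamma(e_\mu)^*\psi\big)\otimes\partial_\mu f.
\]
By unique continuation for operators of Dirac type, $\psi\neq0$ on a dense set. There the four vectors $\gamma(e_\mu)^*\psi$ are linearly independent. As $df\not\equiv0$, it follows that $G\not\equiv0$. Therefore
\[
\langle P_Gf,\psi\rangle_{L^2}=\|G\|_{L^2}^2\neq0,
\]
and the map $\overline P_G:\ker P_F\to\operatorname{coker}P_F$ induced by $P_G$ is non-zero.

For small $s$, the map $F+sG$ is a frame and $P_{F+sG}=P_F+sP_G$. By the usual finite-dimensional reduction, the kernel of this operator is isomorphic to the kernel of a map $\ker P_F\to\operatorname{coker}P_F$ of the form $s\overline P_G+O(s^2)$. For small $s\neq0$, this contradicts minimality.
\end{proof}

\begin{proposition}\label{p:connection}
There is a real-analytic $A\in\Omega^1(N;\Im\H)$ such that $D_A$ is surjective and its kernel contains four pointwise independent sections.
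\end{proposition}

\begin{proof}
Fix $F$ as in Lemma \ref{l:onto}, so that $P_F:W^{1,5}\to L^5$ has a bounded right inverse. Given $\epsilon>0$, take $F'$ as in Lemma \ref{l:spiral}, and then a real-analytic $A$ with $\|A-A_{F'}\|_{C^0}<\epsilon$. Put $P'f=D_A(F'f)$. The coefficients of $P_{F'}$ involve no derivatives of $F'$. So Lemma \ref{l:reduce} gives
\[
\|P'-P_F\|_{W^{1,5}\to L^5}\leq C\epsilon,
\]
where $C$ is independent of $\epsilon$. For small $\epsilon$, the operator $P'$ therefore has a right inverse $R'$ which is bounded independently of $\epsilon$. In particular, $D_A$ is surjective.

For a constant $v\in\{1,i,j,k\}$, we have $P_Fv=0$. Hence $f_v=v-R'P'v\in\ker P'$ differs from $v$ by $O(\epsilon)$ in $W^{1,5}$, and so also in $C^0$. For small $\epsilon$, the four sections $F'f_v\in\ker D_A$ are pointwise independent.
\end{proof}

By elliptic regularity, these sections are real-analytic sections of $S_+$.

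\subsection{The Spin(7)-structure}
A co-oriented hypersurface $\Sigma$ in a manifold with a $\Spin(7)$-structure $\Phi$ inherits a $\mathrm{G}_2$-structure. If $n$ is the unit normal, its $3$-form is $\varphi=(n\iprod\Phi)|_\Sigma$ and its $4$-form is $\psi=\Phi|_\Sigma$. The $4$-form and the orientation determine the $\mathrm{G}_2$-structure, and the $4$-forms which arise in this way form an open set. At any point where $\nabla\Phi=0$, differentiating the formula for $\varphi$ gives
\begin{equation}\label{e:shape}
\nabla^\Sigma_v\varphi=(\nabla_vn)\iprod\psi.
\end{equation}
Contraction with $\psi$ is injective. So at such a point, the $1$-jet of $\psi$ determines the second fundamental form of $\Sigma$.

\begin{theorem}[Bryant {\cite[Theorem 7]{Bry10}}, see also \cite{AMM}]\label{t:bryant}
Every real-analytic $\mathrm{G}_2$-structure with $d\psi=0$ is induced by a real-analytic embedding as a hypersurface in a $\Spin(7)$ manifold.
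\end{theorem}

\begin{proposition}\label{p:embed}
Let $A$ be as in Proposition \ref{p:connection}. Then $(N,g)$ embeds isometrically, as a totally geodesic Cayley submanifold with $D_N=D_A$, in a manifold with holonomy $\Spin(7)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a solution to first order.} We start from the ansatz of Bryant and Salamon \cite{BS}, with constant radial coefficients. Let $V$ be the total space of $S_+$, let $N\subset V$ be the zero section, and let $r$ be the fibre norm. The connection $\nabla^A$ identifies $TV$ with the pull-back of $TN\oplus S_+$. This bundle has structure group \eqref{e:stab}, so $V$ carries a real-analytic $\Spin(7)$-structure $\Phi_V$ for which $N$ is Cayley.

Fix $x\in N$, and use local gauges in which the connection forms of $TN$ and of $\nabla^A$ vanish at $x$. Then $\Phi_V$ has constant coefficients in an orthonormal coframe of $V$. This coframe consists of the pull-back of a coframe of $N$ and of the components of $dy+\vartheta y$, where $y$ is the fibre coordinate and $\vartheta$ is the connection matrix. The exterior derivatives of all eight forms vanish at $x\in V$. Hence so do the Levi-Civita connection forms of $V$. It follows that $\nabla\Phi_V=0$ at the points of $N$, that $N$ is totally geodesic, and that its normal connection is $\nabla^A$.

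\emph{Step 2: a torsion-free structure.} Let $\Sigma\subset V$ be the rank $3$ subbundle orthogonal to a nowhere vanishing real-analytic section of $S_+$, and let $\psi_V=\Phi_V|_\Sigma$. By Step 1, $d\psi_V=O(r)$. Let $m_s$ be fibrewise multiplication by $s$, and let $\mathcal E$ be the Euler vector field of $\Sigma$. The form
\[
\psi=\psi_V-\int_0^1m_s^*(\mathcal E\iprod d\psi_V)\,\frac{ds}{s}
\]
is real-analytic, and it is closed by the homotopy formula. Moreover, $\psi-\psi_V=O(r^2)$. So $\psi$ defines a $\mathrm{G}_2$-structure, with the same orientation as $\psi_V$, on the closure of a connected relatively compact neighbourhood $\Sigma'$ of $N$. Theorem \ref{t:bryant} embeds $(\Sigma',\psi)$ in a connected $\Spin(7)$ manifold $(M,\Phi)$.

Matching the unit normals of $\Sigma'$ identifies $TM|_N$ with $TV|_N$, and $\Phi$ with $\Phi_V$. The two $\mathrm{G}_2$-structures have the same $1$-jet along $N$. So their Levi-Civita connections agree there, and by \eqref{e:shape} so do the two second fundamental forms of $\Sigma'$. The identification therefore preserves the ambient connections along $N$. Thus $N$ is a totally geodesic Cayley submanifold of $M$ with normal connection $\nabla^A$, and $D_N=D_A$ by Theorem \ref{t:mclean}. The same is true if we add to $\psi$ a small closed real-analytic form which is $O(r^2)$.

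\emph{Step 3: the holonomy.} Fix $z\in\Sigma'\setminus N$. For a real-analytic metric, the holonomy algebra is spanned by the values at $z$ of the curvature and its covariant derivatives \cite[Chapters II and III]{KN}. Each of these tensors is a universal real-analytic function of a finite jet of $\psi$ at $z$. Indeed, in normal coordinates the metric is $dt^2+g_t$. The initial data $g_0$ and $\dot g_0$ are determined by $\psi$ through \eqref{e:shape}, and the equation $\mathrm{Ric}=0$ determines all higher $t$-derivatives recursively.

Let $\psi_{BS}$ be the $4$-form of a germ of a real-analytic hypersurface in the Bryant--Salamon manifold, which has holonomy $\Spin(7)$ \cite{BS}. We transplant it to a neighbourhood of $z$ in such a way that the two $\mathrm{G}_2$-structures agree at $z$. For $\psi_{BS}$, finitely many of the tensors above span a space of dimension $21$. Say that they depend only on the $l$-jet at $z$.

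Global real-analytic forms realize all finite jets, and $r(z)\neq0$. So there is a real-analytic $3$-form $\beta$ on $\Sigma$ such that $d(r^4\beta)$ has the same $l$-jet at $z$ as the closed form $\psi_{BS}-\psi$. Put $\psi_s=\psi+s\,d(r^4\beta)$. Its value at $z$ does not depend on $s$, so it defines a $\mathrm{G}_2$-structure near $z$ for every $s\in\R$. A suitable $21\times21$ minor formed from the tensors above is a real-analytic function of $s$ which is non-zero at $s=1$. Hence it is non-zero for all small $s\neq0$. We conclude by applying Step 2 to such a $\psi_s$.
\end{proof}

\subsection*{The main theorem}

\begin{theorem}[Classification]\label{t:class}
For a closed connected oriented smooth $4$-manifold $N$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $N$ is an unobstructed Cayley fibre in some $\Spin(7)$ manifold.
\item $N$ is spin, $2\chi(N)+3\sigma(N)=0$ and $\sigma(N)<0$.
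\item For every real-analytic metric $g$ on $N$, there is a torsion-free $\Spin(7)$-structure on $N\times\R^4$, with holonomy $\Spin(7)$, such that every $N\times\{b\}$ is an unobstructed Cayley submanifold and the metric induced on $N\times\{0\}$ is $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{l:fibre}(i) shows that (i) implies (ii). Assume (ii). Propositions \ref{p:connection} and \ref{p:embed}, together with Lemma \ref{l:fibre}(ii), make $(N,g)$ an unobstructed Cayley fibre in a manifold with holonomy $\Spin(7)$. Restrict the fibration to a small ball in the base. The metric is real-analytic, so its holonomy algebra does not change. This gives (iii). Finally, (iii) implies (i), because every closed manifold has a real-analytic structure and a real-analytic metric.
\end{proof}

\begin{corollary}
Every finitely presented group is the fundamental group of an unobstructed Cayley fibre in a manifold with holonomy $\Spin(7)$. Every smooth $4$-manifold homeomorphic to $E(2k)$, $k\geq1$, with the corresponding orientation, is such a fibre.
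\end{corollary}

\begin{proof}
The second statement holds because (ii) depends only on the oriented homotopy type. For the first, spin surgery on circles in a connected sum of copies of $S^1\times S^3$ gives a closed spin $4$-manifold $W$ with the given fundamental group and $\sigma(W)=0$. Then $\chi(W)$ is even. The manifold $W\,\#\,k\,E(2)\,\#\,l\,(S^2\times S^2)$ has $\sigma=-16k$ and $2\chi+3\sigma=2\chi(W)-4k+4l$. It satisfies (ii) for suitable $k\geq1$ and $l\geq0$.
\end{proof}

\begin{remark}
The last step of \cite{LMR} excludes smooth Cayley fibrations of compact manifolds with holonomy $\Spin(7)$ whose fibres are homeomorphic to $E(2)$ or $E(4)$. All such $4$-manifolds occur locally, including $E(2)\#E(2)\#(S^2\times S^2)$. So that step cannot be replaced by a restriction on the topology of a single fibre.
\end{remark}

\begin{remark}
The condition $\sigma<0$ is not necessary for obstructed fibres, as the torus and the examples of Remark \ref{r:assoc} show. We do not know whether every closed spin $4$-manifold with $2\chi+3\sigma=0$ and $\sigma\geq0$ is a Cayley fibre.
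\end{remark}

\appendix
\section{}\label{a:toric}

Here we prove Proposition \ref{p:toric}. The facts on toric varieties that we use can be found in \cite{CLS}.

\subsection{The fan}
Let $e_0,\dots,e_3$ be the standard basis of $\R^4$, with coordinates $\xi_0,\dots,\xi_3$, and let $\Lambda=\Z^4+\Z\cdot\frac14(1,1,1,1)$. On the plane $\Pi=\{\xi_0=\xi_1,\ \xi_2=\xi_3\}$ we use the coordinates
\[
(x,y)=\tfrac x2(1,1,-1,-1)+\tfrac y4(1,1,1,1).
\]
Then $a_+:=e_0+e_1=(1,2)$ and $a_-:=e_2+e_3=(-1,2)$. In this appendix, the indices $i$ and $j$ range over $\{0,1\}$ and $\{2,3\}$ respectively. We have
\begin{equation}\label{e:lattice}
\Lambda=\Z(1,0)\oplus\Z(0,1)\oplus\Z e_i\oplus\Z e_j.
\end{equation}
The cyclically ordered vectors
\[
v_1=(1,1),\ \ a_+,\ \ a_-,\ \ v_2=(-1,1),\ \ v_3=(-1,0),\ \ v_4=(-1,-1),\ \ v_5=(0,-1)
\]
divide $\Pi$ into seven sectors. Each consecutive pair has determinant $1$, except for $(a_+,a_-)$. For each consecutive pair $(v,v')$ and each $i,j$, take the cone spanned by $v,v',e_i,e_j$. Here, whenever $a_+$ occurs we replace it by the two vectors $e_0,e_1$, and whenever $a_-$ occurs we replace it by $e_2,e_3$.

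We claim that these are the maximal cones of a complete projective fan. Let $h$ be a convex function on $\Pi$ which equals a linear function $m_l$ on the $l$-th sector. Write $\bar\xi$ for the orthogonal projection of $\xi$ to $\Pi$, and define
\[
H(\xi)=\max_l\Big(m_l(\bar\xi)+\tfrac12(h-m_l)(a_+)\,|\xi_0-\xi_1|+\tfrac12(h-m_l)(a_-)\,|\xi_2-\xi_3|\Big).
\]
This function is convex, since $h\geq m_l$. Every $\xi$ can be written as $\eta+se_i+s'e_j$, with $\eta\in\Pi$ and $s,s'\geq0$. The $l$-th term is then $m_l(\eta)+\frac s2h(a_+)+\frac{s'}2h(a_-)$, so
\begin{equation}\label{e:H}
H(\eta+se_i+s'e_j)=h(\eta)+\tfrac s2h(a_+)+\tfrac{s'}2h(a_-).
\end{equation}
The coefficient $(h-m_l)(a_\pm)$ vanishes if $a_\pm$ lies in the $l$-th sector. Hence $H$ is linear on each of our cones. Every complete fan in the plane is projective, so we can choose $h$ with all the $m_l$ distinct. That coefficient then vanishes only if $a_\pm$ lies in the $l$-th sector, and our cones are exactly the maximal domains of linearity of $H$. This proves the claim.

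Let $T$ be the resulting toric variety. Its rays are generated by $e_0,\dots,e_3$ and $v_1,\dots,v_5$. By \eqref{e:lattice}, every maximal cone is smooth except $\langle e_0,e_1,e_2,e_3\rangle$. That cone gives an isolated singular point $p$, the quotient of $\C^4$ by the scalar fourth roots of unity.

\subsection{The anticanonical bundle}
Now take $h=\max(y,-x,-y,2x-y)$. It is linear on each sector, with $h(v_l)=1$ for all $l$ and $h(a_\pm)=2$. By \eqref{e:H}, the convex function $H$ equals $1$ on every ray generator. On the singular cone it is $\sum\xi_l$, which is integral on $\Lambda$. So $-K_T$ is Cartier and globally generated, which proves (ii).

Let $\Gamma$ be the invariant curve of the wall $\langle e_0,e_1,e_2\rangle$. This wall separates the singular cone from $\langle e_0,e_1,e_2,v_1\rangle$. We have $H=\sum\xi_l$ on both cones, so $K_T\cdot\Gamma=0$. This proves (iii).

\subsection{The involution and the projection}
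Let $z_0,\dots,z_3,w_1,\dots,w_5$ be the homogeneous coordinates associated with the rays, and define
\[
\tau(z,w)=(Jz,\bar w).
\]
The characters $\xi_0-\xi_1$ and $\xi_2-\xi_3$ show that $z_0,z_1$ have the same degree, as do $z_2,z_3$. The fan is invariant under the corresponding transpositions. So $\tau$ is a well-defined antiholomorphic map of $T$. Its square $(z,w)\mapsto(-z,w)$ is the identity of $T$, because $\frac12(1,1,1,1)\in\Lambda$. Wherever $[z_0:z_1]$ or $[z_2:z_3]$ is defined, $\tau$ sends it to its antipode. So the only fixed point is $\{z=0\}=\{p\}$, which completes the proof of (i).

Let $T^\circ$ be the $\tau$-invariant open set given by the cones $\langle v_4,v_5,e_i,e_j\rangle$ and $\langle v_5,v_1,e_i,e_j\rangle$. Since $v_4=-v_1$, it is a $\CP^1$-bundle over the toric $3$-fold whose maximal cones are $\langle v_5,e_i,e_j\rangle$ in $\Lambda/\Z v_1$. In that lattice,
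\[
e_0+e_1+v_5=0,\qquad e_2+e_3+3v_5=0.
\]
So this $3$-fold is the total space $Z$ of $\cO(1,3)$. Its base coordinates are $([z_0:z_1],[z_2:z_3])$, and its fibre coordinate is $\zeta=w_5w_2^{-2}w_3^{-1}$. The involution acts by $(z,\zeta)\mapsto(Jz,\bar\zeta)$, which proves (iv). \qed

\end{document}
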